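\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\title[Curve semistable Higgs bundles on a product of curves]
{An Elementary Counterexample to the Curve Semistability Conjecture
in Every Rank at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem that a rank four Higgs bundle on a
surface can have trivial determinant and $c_2=10$ while all its pullbacks to
curves are semistable. The surface is a product of two curves, and the bundle
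is the kernel of a row vector. Semistability on all curves at once follows
from the nonvanishing of a single matrix coefficient of the Higgs field. The
construction works in every rank $r\geq3$. Hence the Bruzzo--Gra\~na Otero
conjecture already fails in rank three, the smallest rank possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

We work over $\mathbb{C}$, and curves are smooth, projective and connected.
A Higgs bundle $\cE=(E,\theta)$ on a smooth projective variety $X$ is a vector
bundle $E$ with a morphism $\theta:E\to E\otimes\Omega_X^1$ such that
$\theta\wedge\theta=0$. Its pullback $f^*\cE$ along a morphism $f:C\to X$ from
a curve is the bundle $f^*E$ with the Higgs field
\[
 f^*\theta:\ f^*E\longrightarrow f^*E\otimes f^*\Omega_X^1
 \xrightarrow{\,1\otimes df\,}f^*E\otimes K_C.
\]
One calls $\cE$ \emph{curve semistable} if all these pullbacks are semistable.
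The curve semistability conjecture of Bruzzo and Gra\~na Otero
(see \cite{BGO11} and \cite[Conjecture~1.2]{BBG19}) predicts that, for such an
$\cE$ of rank $r$, the discriminant
\[
 \Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2\in H^4(X,\mathbb{Q})
\]
is zero.

The prediction is correct when $\theta=0$ \cite{BHR06}, when $r=2$
\cite{BGHR23}, and on certain varieties, among them those with nef tangent
bundle \cite{BLG16} and K3 surfaces \cite{BLLG19}. Huang \cite{Hua26} disproved
it with a rank four example on the symmetric square of a very general plane
quintic. Bruzzo and Gra\~na Otero \cite{BGO26} then proved it in rank three for
nilpotent Higgs fields. To our knowledge, the general rank three case had
remained open.

Here we give a simpler example, which also settles rank three. We take a
product of curves $X$ with $\Omega_X^1=A^2\oplus B^2$, where $A$ and $B$ come
from theta characteristics of the two factors. The bundle is
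\[
 E=G\oplus\cO_X^{r-2},\qquad
 G=\ker\bigl(A\oplus B\oplus\cO_X\twoheadrightarrow A\otimes B\bigr),
\]
and the two components of its Higgs field are explicit maps of rank one.

\begin{thm}\label{thm:main}
Let $X$ be the product of any hyperelliptic curve of genus three and any smooth
plane quintic. For each $r\geq3$ there is a Higgs bundle $\cE=(E,\theta)$ of
rank $r$ on $X$ such that:
\begin{itemize}
\item[(1)] $f^*\cE$ is semistable whenever $f:C\to X$ is a morphism from a
smooth projective curve;
\item[(2)] $\det(E)\cong\cO_X$ and $\int_Xc_2(E)=10$, so that $\Delta(E)$ is
nonzero in $H^4(X,\mathbb{Q})$.
\end{itemize}
\end{thm}

The case $r=4$ gives the main theorem of \cite{Hua26}. For part~(1), we exhibit
a section $\sigma$ of $G$ and a functional $\tau$ with $\tau(\sigma)=0$, such
that the one-form $\tau(\theta\sigma)$ has nonzero pullback under every
nonconstant $f$. A Higgs subbundle of $f^*\cE$ which does not contain $\sigma$
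embeds in a trivial bundle. One which contains $\sigma$ also contains
$\theta\sigma$, and then the dual of its quotient embeds in a trivial bundle.
Either way its degree is at most zero.

This replaces the case analysis of \cite{Hua26}, which runs over the ranks of
the pieces of a subsheaf and over three kinds of curves. We need no obstruction
classes and no classification of the curves along which the Higgs field drops
rank. Nor do we need the theorems of Ciliberto--van der Geer, Noether, Kodaira
and Narasimhan--Seshadri that are used there.

\begin{rem}\label{rem:credit}
The example was found by analyzing Huang's, and Remark~\ref{rem:huang} explains
the relation. Three ideas are taken from \cite{Hua26}: producing one-forms by
multiplying sections of a theta characteristic, bounding degrees by embedding
into a trivial bundle, and using a one-form which vanishes along no curve.
The last two occur there in one subcase of the proof of Proposition~4.1. The
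bundle $G$ is an instance of the classical Serre construction, and the period
argument in Lemma~\ref{lem:form} is of a standard kind. The proof of
Theorem~\ref{thm:main} does not depend on any of the papers cited.
\end{rem}

Section~\ref{sec:construction} defines $\cE$ and finds its Chern classes.
Section~\ref{sec:curves} contains the semistability criterion and the choice of
the one-form. Section~\ref{sec:proof} combines them.

\section{The explicit construction}\label{sec:construction}

Let $\Sigma_1$ be a hyperelliptic curve of genus three, and let $A$ be the
pullback of $\cO_{\mathbb{P}^1}(1)$ under its double cover of $\mathbb{P}^1$.
Let $\Sigma_2$ be a smooth plane quintic, and let $B=\cO_{\Sigma_2}(1)$. Then
$\deg A=2$ and $\deg B=5$. The Hurwitz and adjunction formulas give
isomorphisms $A^2\cong K_{\Sigma_1}$ and $B^2\cong K_{\Sigma_2}$, which we fix.
Choose nonzero sections
\[
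 a,a'\in H^0(\Sigma_1,A),\qquad b,b'\in H^0(\Sigma_2,B)
\]
such that neither pair has a common zero. For instance, take the coordinates of
$\mathbb{P}^1$, and the equations of two lines meeting outside $\Sigma_2$. We
use the same letters for the pullbacks of these bundles and sections to
$X=\Sigma_1\times\Sigma_2$. Thus
\[
 \Omega_X^1=A^2\oplus B^2,\qquad \int_Xc_1(A)c_1(B)=10.
\]

Define $G$ by the sequence
\begin{equation}\label{eq:G}
 0\longrightarrow G\longrightarrow A\oplus B\oplus\cO_X
 \xrightarrow{\ \rho\ }A\otimes B\longrightarrow0,
 \qquad \rho(x,y,z)=bx-ay-a'b'z.
\end{equation}
The map $\rho$ is surjective because $a'b'\neq0$ wherever $a=b=0$. So $G$ is a
vector bundle of rank two.

We first treat $r=3$. Put $E=G\oplus\cO_X$, and write its local sections as
$(x,y,z,w)$ with $\rho(x,y,z)=0$. Consider
\begin{align*}
 u&=(0,-a'b',a,a')\in H^0(X,E\otimes A),
 &\lambda&=x-a'w:E\longrightarrow A,\\
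 v&=(a'b',0,b,b')\in H^0(X,E\otimes B),
 &\mu&=y+b'w:E\longrightarrow B.
\end{align*}
Substitution shows that $\rho$ kills the first three entries of $u$ and of $v$,
as required, and that
\begin{equation}\label{eq:orthogonal}
 \lambda(v)=0,\qquad\mu(u)=0.
\end{equation}
Define $\theta_1:E\to E\otimes A^2$ and $\theta_2:E\to E\otimes B^2$ by
$\theta_1(e)=\lambda(e)u$ and $\theta_2(e)=\mu(e)v$, and set
\begin{equation}\label{eq:theta}
 \theta=\theta_1+\theta_2:E\longrightarrow E\otimes\Omega_X^1.
\end{equation}
By \eqref{eq:orthogonal} we have $\theta_1\theta_2=0=\theta_2\theta_1$. The two
components of $\theta$ therefore commute, which is the condition
$\theta\wedge\theta=0$. So $\cE=(E,\theta)$ is a Higgs bundle.

For $r>3$ we add $r-3$ copies of $(\cO_X,0)$ as direct summands and keep the
notation $\cE=(E,\theta)$. In every case $E=G\oplus\cO_X^{r-2}$.

\begin{prop}\label{prop:chern}
We have $\det(E)\cong\cO_X$ and $\int_Xc_2(E)=10$.
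\end{prop}

\begin{proof}
By \eqref{eq:G},
$\det(E)\cong(A\otimes B)\otimes(A\otimes B)^{-1}\cong\cO_X$. With
$\alpha=c_1(A)$ and $\beta=c_1(B)$, the same sequence gives, on the surface $X$,
\[
 c(E)=\frac{(1+\alpha)(1+\beta)}{1+\alpha+\beta}
 =1+\frac{\alpha\beta}{1+\alpha+\beta}=1+\alpha\beta.\qedhere
\]
\end{proof}

\section{Higgs bundles and one-forms on curves}\label{sec:curves}

\subsection{The semistability criterion}

A Higgs bundle $(V,\phi)$ of degree zero on a curve $C$ is semistable when
$\deg H\leq0$ for every subbundle $H\subset V$ with
$\phi(H)\subset H\otimes K_C$. Allowing all invariant subsheaves gives the same
notion, since saturating preserves invariance and does not lower the degree.

The only degree estimate we use is that \emph{a subsheaf $M$ of a trivial
bundle on $C$ has $\deg M\leq0$}. Indeed, $\det M$ embeds in an exterior power
of that bundle, so $(\det M)^{-1}$ has a nonzero section.

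\begin{lem}\label{lem:criterion}
Let $P$ be a bundle of rank two and degree zero on a curve $C$, and let $\phi$
be a Higgs field on $V=P\oplus\cO_C^n$. Let $\sigma\in H^0(C,P)$, and let
$\tau:V\to\cO_C$ be a morphism vanishing on $\cO_C^n$. If
\[
 \tau(\sigma)=0\qquad\text{and}\qquad
 \tau(\phi\sigma)\neq0\ \text{ in }H^0(C,K_C),
\]
then $(V,\phi)$ is semistable.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $C$. Trivializing $K_C$ at $\eta$, we view
$\phi$ as an endomorphism of the $\mathbb{C}(C)$-vector space $V_\eta$. By
hypothesis, $\sigma$ and the $P$-component of $\phi\sigma$ form a basis of
$P_\eta$, and $\sigma$ spans the kernel of $\tau$ on $P_\eta$. Let $H\subset V$
be an invariant subbundle.

Suppose that $\sigma\notin H_\eta$. The generic kernel of
$(\tau,\mathrm{pr}_2):V\to\cO_C\oplus\cO_C^n$ is spanned by $\sigma$. So this
map embeds $H$ in a trivial bundle, and $\deg H\leq0$.

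Suppose that $\sigma\in H_\eta$. Then also $\phi\sigma\in H_\eta$, so $H_\eta$
projects onto $P_\eta$. Equivalently, $\cO_C^n\to V/H$ is generically
surjective. Its dual embeds $(V/H)^*$ in a trivial bundle. Since $\deg V=0$, we
get $\deg H=\deg(V/H)^*\leq0$.
\end{proof}

\subsection{The choice of the sections}

The squares $a^2$ and $b^2$ are nonzero holomorphic one-forms on $\Sigma_1$ and
$\Sigma_2$. Let
\[
 \omega=a^2+b^2\in H^0(X,\Omega_X^1).
\]
Below, one-forms are always pulled back as differential forms.

\begin{lem}\label{lem:form}
After multiplying $b$ by a suitable nonzero constant, $f^*\omega\neq0$ in
$H^0(C,K_C)$ for every nonconstant morphism $f:C\to X$ from a curve.
\end{lem}

\begin{proof}
The periods of $a^2$ and $b^2$, that is, their integrals over loops in
$\Sigma_1$ and $\Sigma_2$, generate a countable subfield $k\subset\mathbb{C}$.
Choose $t\in\mathbb{C}$ with $t^2\notin k$. We show that $tb$ has the required
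property.

Let $f=(f_1,f_2):C\to X$ satisfy $f^*(a^2+t^2b^2)=0$. For each loop $\gamma$ in
$C$,
\[
 \int_{f_1\circ\gamma}a^2+t^2\int_{f_2\circ\gamma}b^2=0.
\]
Both integrals lie in $k$ and $t^2$ does not, so both are zero. Hence
$f_1^*(a^2)$ and $f_2^*(b^2)$ are differentials of holomorphic functions on the
compact curve $C$, and so they vanish. A nonconstant map of curves pulls a
nonzero form back to a nonzero form. Therefore $f_1$ and $f_2$ are constant.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale $b$ as in Lemma~\ref{lem:form}, which does not change its zeros, and
then construct $\cE$ as in Section~\ref{sec:construction}. Part~(2) is
Proposition~\ref{prop:chern}.

For part~(1), let $\sigma=(a,b,0)\in H^0(X,G)$, and let $\tau:E\to\cO_X$ be the
coordinate $z$. Then $\tau$ vanishes on $\sigma$ and on $\cO_X^{r-2}$. As
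$\lambda(\sigma)=a$ and $\mu(\sigma)=b$, we have
\begin{equation}\label{eq:key}
 \tau(\theta\sigma)=a\,\tau(u)+b\,\tau(v)=a^2+b^2=\omega.
\end{equation}
Let $f:C\to X$ be a morphism from a curve. A constant $f$ gives
$f^*\cE\cong(\cO_C^r,0)$, which is semistable. Otherwise, take $P=f^*G$,
$\phi=f^*\theta$ and the pullbacks of $\sigma$ and $\tau$. Then $\deg P=0$
because $\det G$ is trivial, and $\tau(\phi\sigma)=f^*\omega\neq0$ by
\eqref{eq:key} and Lemma~\ref{lem:form}. So $f^*\cE$ is semistable by
Lemma~\ref{lem:criterion}.
\end{proof}

\begin{cor}
The curve semistability conjecture fails in every rank $r\geq3$.
\end{cor}

The bound is sharp, because curve semistable Higgs bundles of rank two have
zero discriminant \cite{BGHR23}. We close with two complements, neither of
which was used above.

\begin{rem}
For $r=3$ the field \eqref{eq:theta} has the three distinct eigenvalues
$-(a')^2$, $(b')^2$ and $0$, so it falls outside the nilpotent case treated in
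\cite{BGO26}. For $r=4$ one can also arrange that $\theta$ has square zero, as
it does in \cite{Hua26}. On $G\oplus\cO_X^2$, with coordinates
$(x,y,z,w_1,w_2)$, take instead
\[
 u=(0,-a'b',a,a',0),\quad v=(a'b',0,b,0,b'),\quad
 \lambda=x-a'w_2,\quad\mu=y+b'w_1.
\]
Now $\lambda$ and $\mu$ each kill both $u$ and $v$, so $\theta_i\theta_j=0$ for
all $i,j$. Equation \eqref{eq:key} and the rest of the proof are unchanged.
\end{rem}

\begin{rem}\label{rem:huang}
Lemma~\ref{lem:criterion} also applies to Huang's own bundle. In the notation of
\cite[Section~2]{Hua26}, regard $F^*\cong N^{-1}\otimes F$ as a subbundle of
$\Lambda^2W\otimes\cO$. Then $E_s$ is the quotient of $(W\otimes\cO)\oplus F^*$
by the elements $(\ell,-\ell\wedge s)$ with $\ell\in N^{-1}$. Write
$W=\mathbb{C}s\oplus W'$, and choose a linear map $q:\Lambda^2W\to W'$ with
$q(w\wedge s)=w$ for $w\in W'$. The retraction $(w,\xi)\mapsto q(w\wedge s+\xi)$
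splits off $W'\otimes\cO\cong\cO^2$ from $E_s$, and its kernel contains
$\sigma=(s,0)$. With $\tau(w,\xi)=\xi(s)$ one finds
$\tau(\theta_s\sigma)=\alpha_s$. Huang shows at the end of the proof of
\cite[Proposition~4.1]{Hua26} that this form has nonzero pullback under every
nonconstant map from a curve. Hence $\cE_s$ is curve semistable for every
nonzero $s$, and not only for general $s$.
\end{rem}

\end{document}
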